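\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}

\title{A short proof of the algebraization theorem for Abelian nets in $\PP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 52C30, 05B30; Secondary: 14H50}

\begin{document}
\begin{abstract}
Yuzvinsky's algebraization theorem concerns 3-nets in the complex projective
plane that realize a finite Abelian group with an element of order at least 10.
It says that the points dual to the lines of such a net lie on a cubic, and it
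implies that the group has at most two invariant factors. We give a short
synthetic proof of both statements. It uses no normal forms of reducible cubics,
no classification of nets formed by pencils, and no classification of finite
subgroups of $PGL_2(\CC)$. Their place is taken by Pascal's theorem and by the
fact that a finite group of affine maps of a line is cyclic.
\end{abstract}
\maketitle

\section{Introduction}

A 3-net in the complex projective plane consists of three classes of lines whose
intersections follow the pattern of a latin square. The main examples come from
cubic curves in the dual plane, so we work in that plane from the outset. The
classes then consist of points, and a pencil of lines becomes a collinear set.

\begin{definition}
A {\it net} is a triple of disjoint finite nonempty sets $A,B,C\subset\PP^2$,
its {\it classes}, such that every line meeting two classes contains exactly one
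point of each of the three. Such lines are {\it net lines}. The net
{\it realizes} an Abelian group $H$ if its classes can be labeled bijectively by
$H$ so that
$$a_x,\ b_y,\ c_z\ \text{ are collinear}\iff x+y+z=0.$$
The net is {\it algebraic} if all its points are regular points of one cubic,
which may be reducible.
\end{definition}

The classes have a common size $m$, the {\it order} of the net. There are $m^2$
net lines, and $m$ of them pass through each point of the net.

The main theorem of Yuzvinsky's paper \cite[Theorem 5.4]{Yu} states that a net
realizing a finite Abelian group $H$ with an element of order at least 10 is
algebraic. As a consequence, such a group is realizable exactly when it has at
most two invariant factors \cite[Corollary 5.7]{Yu}. We prove these results in
full as Theorem \ref{main} and Corollary \ref{realization}.

We keep the plan of \cite{Yu}: cover the net by cyclic subnets, put each of them
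on a cubic by Chasles' theorem, and show that the cubics coincide. For
irreducible cubics the last step is B\'ezout's theorem, as in \cite{Yu}. The
difficulty lies in the reducible ones. In \cite{Yu}, conics are handled by
constructing further families of cubics. Triples of lines are handled by
classifying the nets formed by three pencils and then applying
\cite[Corollary 3.5]{Yu}. That corollary makes no assumption on the group, and
it does not hold as stated in the arXiv version (see Example \ref{dihedral}).
The groups are then read off from six parametrizations of singular cubics.

Korchm\'aros, Nagy and Pace \cite{KNP} later classified the nets realizing
arbitrary finite groups, with computer calculations for some small groups
\cite{NP}. Their result removes the bound 10, which we do not attempt. To
compare the reducible cubics of two subnets, they use the classification of
finite subgroups of $PGL_2$ \cite[Section 4]{KNP}.

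Our simplification comes from treating a class of a cyclic subnet as a
{\it sequence} of points and not just as a set. If the sequence is not
collinear, it determines the whole cubic, by B\'ezout's theorem or by Pascal's.
If all the sequences are collinear, we project their lines onto one another. A
round trip through two lines shifts a sequence, and a round trip through three
lines reverses it. These two observations force the net onto three lines.

The conic step and step (a) in the proof of Theorem \ref{main} are versions for
sequences of two propositions in \cite[Sections 4.2 and 4.3]{KNP}. Fixed points
of a shift are used in a similar way in \cite[Sections 4 and 5]{KN}. Our proof
for cyclic groups is the argument of \cite[Theorem 5.3]{Yu} arranged on a
triangular lattice; compare the triangular grids of \cite[Section 4]{GT}.

Section 2 lists the classical facts we use and proves two lemmas. Section 3
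recalls the known examples. The main results are proved in Section 4, and
Section 5 discusses the limits of the method.

\section{Restrictions on nets lying on a cubic}

We write $(pq)$ for the line through $p$ and $q$. A projectivity of a line is
determined by the images of three points, so it has at most two fixed points
unless it is the identity. Apart from this and B\'ezout's theorem, we use three
classical facts.

\smallskip
{\it Chasles' theorem} \cite{EGH}. If two cubics meet in exactly nine distinct
points, then a cubic containing eight of these points contains the ninth.

\smallskip
{\it Pascal's theorem} \cite{EGH}. If a hexagon has six distinct vertices on a
smooth conic, then its three pairs of opposite sides meet in collinear points.

\smallskip
{\it The group law} \cite[III.2, VI.5]{Si}. The regular points of an irreducible
cubic form an Abelian group in which three distinct points are collinear exactly
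when their sum is zero. The group is $(\RR/\ZZ)^2$ for a smooth cubic, and
$\CC^*$ or $\CC$ for a singular one. (This is not needed for Theorem \ref{main}.)

\begin{lemma}\label{centroid}
A finite group of projectivities of a line that has a common fixed point is
cyclic.
\end{lemma}
\begin{proof}
Put the fixed point at infinity. The group then acts on $\CC$ by affine maps, so
it fixes the centroid of any orbit. With the origin at that centroid, it becomes
a finite subgroup of $\CC^*$.
\end{proof}

\begin{lemma}\label{types}
If a net of order $m\geq4$ lies on a cubic $\Gamma$, then its points are regular
on $\Gamma$, so the net is algebraic. If $\Gamma$ is reducible, then it consists
either of a line containing one class and a smooth conic containing the other
two, or of three lines containing one class each.
\end{lemma}
\begin{proof}
Suppose that a net line $L$ is a component of $\Gamma$. There are
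$m^2-1-3(m-1)\geq6$ net lines that contain none of the three net points of $L$.
Each of them has three points on the residual conic and is therefore contained
in it. This is impossible.

Hence every net line meets $\Gamma$ only in its three net points, each with
multiplicity one. So these points are regular, and $\Gamma$ has no multiple
component. A line $\ell\subset\Gamma$ meets every net line in a net point. As
$\ell$ is not a net line, these points all belong to one class. Thus $\ell$
contains that whole class and misses the other two, which gives the last
assertion.
\end{proof}

\section{Realization of groups; examples}

The following constructions are taken from \cite{Yu}.

\begin{proposition}\label{existence}
A finite Abelian group $H$ with at most two invariant factors is realized by a
net. If $H$ is cyclic, each class can be chosen collinear.
\end{proposition}
\begin{proof}
Embed $H$ in the group $(\RR/\ZZ)^2$ of a smooth cubic. For general $u$ and $v$
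the cosets $u+H$, $v+H$, $-u-v+H$ are disjoint, and by the group law they form a
net realizing $H$. For $H=\ZZ_m$, let $\zeta$ be a primitive $m$th root of unity
and put
$$a_x=(0:1:-\zeta^x),\qquad b_y=(-\zeta^y:0:1),\qquad c_z=(1:-\zeta^z:0).$$
The determinant of these three points is $1-\zeta^{x+y+z}$.
\end{proof}

The next example is not used in the proofs. It shows that commutativity is
needed even when all the subnets lie on triples of lines.

\begin{example}[Pereira and Yuzvinsky \cite{PY}; see {\cite[Section 4.4]{KNP}}]
\label{dihedral}
Let $m\geq4$, let $\zeta$ be as above, and let $v_1,\dots,v_4\in\CC^3$ be
general. Denote by $E_{ij}=E_{ji}$ the set of $m$ collinear points
$[v_i-\zeta^kv_j]$. The sets
$$E_{12}\cup E_{34},\qquad E_{13}\cup E_{24},\qquad E_{14}\cup E_{23}$$
form a net whose latin square is the table of the dihedral group of order $2m$.
Each of the four subnets $(E_{ij},E_{jh},E_{ih})$ has three collinear classes,
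but no class of the whole net is collinear. So the net satisfies the hypotheses
of \cite[Corollary 3.5]{Yu} and violates its conclusion.
\end{example}

\section{Algebraic nets}

\begin{theorem}\label{cyclic}
A net realizing $\ZZ_m$, $m\geq4$, is algebraic.
\end{theorem}
\begin{proof}
The triples $v=(i,j,k)\in\ZZ^3$ with $i+j+k=0$ are the vertices of a tiling of a
plane by equilateral triangles. Two vertices are adjacent when their difference
is a permutation of $(1,-1,0)$. Let $T(v)$ be the set of nine points
$$\begin{matrix}
a_{i-1}&b_j&c_{k+1}\\
b_{j+1}&c_{k-1}&a_i\\
c_k&a_{i+1}&b_{j-1}.
\end{matrix}$$
The rows and columns lie on six distinct net lines. By Chasles' theorem, a cubic
through eight points of $T(v)$ contains $T(v)$.

Choose a cubic $\Gamma$ through the nine points
$a_{-1},a_0,a_1,a_2,b_{-1},b_0,c_{-1},c_0,c_1$, and call $v$ {\it good} if
$T(v)\subset\Gamma$. The adjacent vertices $(0,0,0)$ and $(1,-1,0)$ are good,
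since each of their sets contains eight of the chosen points.

In a triangle $uvw$ of the tiling, $w$ agrees with $u$ in one coordinate and
with $v$ in another, while its remaining coordinate differs from that of $u$ by
1. Thus eight points of $T(w)$ lie in $T(u)\cup T(v)$, and if $u$ and $v$ are
good then so is $w$. Passing from triangle to triangle across edges, we find
that all vertices are good. The net therefore lies on $\Gamma$, and Lemma
\ref{types} applies.
\end{proof}

\begin{theorem}\label{main}
Let a net realize a finite Abelian group $H$ with an element $g$ of order $m$.
Suppose that $m\geq10$, or that $m\geq5$ and one class is collinear. Then the
net is algebraic.
\end{theorem}
\begin{proof}
By Lemma \ref{types} it suffices to put the net on a cubic. Choose a
representative $x$ in each coset of $\langle g\rangle$. This splits the classes
into sequences $(a_{x+ig})$, $(b_{x+ig})$, $(c_{x+ig})$ indexed by $i\in\ZZ_m$,
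which we call {\it blocks}. For any two blocks $(p_i)$ and $(q_j)$ from
different classes, the third class contains distinct points $r_s$, $s\in\ZZ_m$,
such that
\begin{equation}\label{star}
p_i,\ q_j,\ r_{i+j}\quad\text{are collinear for all } i,j.
\end{equation}
Indeed, if $p_0$ and $q_0$ have labels $x$ and $y$, take for $r_s$ the point with
label $-x-y-sg$. The $r_s$ form a block, up to numbering, and the three blocks
form a net realizing $\ZZ_m$. We call it a {\it subnet}. By Theorem
\ref{cyclic}, every subnet lies on a cubic.

\medskip
{\it Case 1. Some block is not collinear.}
Let $(p_i)$ be any such block, and let $\Gamma$ be a cubic through any subnet
containing it. We claim that $\Gamma$ depends only on $(p_i)$.

By Lemma \ref{types}, the block lies on an irreducible component $X$ of $\Gamma$
of degree 2 or 3. If $m\geq10$, the block determines $X$ by B\'ezout's theorem.
Under the other hypothesis $\Gamma$ has five collinear points and is reducible,
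so $X$ is a conic, which five points of the block determine.

If $X=\Gamma$, the claim is proved. Otherwise $\Gamma=X\cup\ell$, where the
conic $X$ contains a second block $(q_j)$ of the subnet and the line $\ell$
contains the points $r_s$ of \eqref{star}. For $j=2,3$ consider the hexagon
$$p_0\ \ p_{j+1}\ \ q_0\ \ p_1\ \ p_j\ \ q_1 .$$
Two pairs of its opposite sides meet at $r_{j+1}$ and at $r_1$. By Pascal's
theorem the third pair also meets on $\ell$. Thus $\ell$ contains the points
$$(p_0p_3)\cap(p_1p_2)\qquad\text{and}\qquad(p_0p_4)\cap(p_1p_3).$$
They are distinct, because $(p_0p_3)$ and $(p_0p_4)$ meet only at
$p_0\notin(p_1p_2)$. So the block determines $\ell$ as well, and the claim
follows.

Now fix one subnet containing $(p_i)$, with its cubic $\Gamma$. At least two of
its blocks lie on $X$, and neither is collinear since $m>3$. Every point of the
net lies in a subnet with one of these two blocks. By the claim it lies on
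$\Gamma$.

\medskip
{\it Case 2. Every block is collinear.}
Call the line through a block its {\it axis}. An axis is not a net line, so it
contains no point of the other two classes. Let $\alpha$ and $\beta$ be the axes
of blocks $(p_i)$ and $(q_j)$ from different classes. By \eqref{star}, projection
from $r_s$ is a projectivity
\begin{equation}\label{proj}
\alpha\to\beta,\qquad p_i\mapsto q_{s-i},\qquad\text{fixing }\alpha\cap\beta.
\end{equation}

(a) {\it The axes of the other two classes meet $\alpha$ in at most two points
altogether.} Project $\alpha\to\beta\to\alpha$, first with $s=0$ and then with
$s=1$. The composite fixes $\alpha\cap\beta$ and sends each $p_i$ to $p_{i+1}$.
The latter property shows that it is independent of $\beta$ and is not the
identity. It has at most two fixed points, which proves (a).

\smallskip
(b) {\it Axes $\alpha,\beta,\gamma$ from three different classes have no common
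point.} Suppose that $O$ is such a point. The projectivities of $\alpha$ that fix
$O$ and permute the $p_i$ form a finite group, which is cyclic by Lemma
\ref{centroid}. Compose maps \eqref{proj} along
$\alpha\to\beta\to\gamma\to\alpha$ with parameters $0,0,s$. This shows that the
group contains a map $p_i\mapsto p_{s-i}$ for every $s$. But the maps with $s=0$
and $s=1$ do not commute, since $m>2$. This proves (b).

\smallskip
Fix an axis $\alpha$ of $A$ and an axis $\beta$ of $B$. By (b), the axes of $C$
avoid $\alpha\cap\beta$. By (a), they therefore all meet $\alpha$ in the same
point, and likewise $\beta$. These two points are distinct, so $C$ has only one
axis. By symmetry the same holds for $A$ and $B$, and the net lies on three
lines.
\end{proof}

It remains to read off the group from the cubic.

\begin{proposition}\label{groups}
Let a net realizing a finite Abelian group $H$, $|H|\geq4$, lie on a cubic
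$\Gamma$. Then $H$ has at most two invariant factors. If $\Gamma$ is reducible,
then $H$ is cyclic.
\end{proposition}
\begin{proof}
Let $\Gamma$ be irreducible. In its group, $a_x+b_y=-c_{-x-y}$ depends only on
$x+y$. Hence $a_{x+y}-a_x=b_y-b_0=a_y-a_0$, so $x\mapsto a_x-a_0$ is an injective
homomorphism from $H$ to $(\RR/\ZZ)^2$, $\CC^*$ or $\CC$. Every finite subgroup
of these groups can be generated by two elements.

Let $\Gamma$ be reducible. By Lemma \ref{types} we may assume that $C$ lies on a
line $\ell\subset\Gamma$ and $B$ on another component $X$. Either $X$ is a line
missing $A$ or it is a smooth conic containing $A$. In both cases projection
from $a_x$ is an isomorphism $\pi_x\colon X\to\ell$ that sends $b_y$ to
$c_{-x-y}$ and fixes each point of the nonempty set $X\cap\ell$. The
projectivity $\pi_0\pi_x^{-1}$ of $\ell$ sends $c_z$ to $c_{z+x}$. These
projectivities therefore form a group isomorphic to $H$ with a common fixed
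point, and Lemma \ref{centroid} applies.
\end{proof}

\begin{corollary}\label{realization}
The following hold for a finite Abelian group $H$.

{\rm(i)} If $H$ has an element of order at least $10$, then $H$ is realized by a
net exactly when it has at most two invariant factors.

{\rm(ii)} If $H$ has an element of order at least $5$, then $H$ is realized by a
net with a collinear class exactly when it is cyclic.
\end{corollary}
\begin{proof}
The nets exist by Proposition \ref{existence}. The converse statements follow
from Theorem \ref{main} and Proposition \ref{groups}; in (ii) the cubic has five
collinear points and so is reducible.
\end{proof}

Part (ii) is stated in \cite{Yu} with the bound 7. It is now known to hold
without any bound; see \cite[Theorem 5.1]{BKM} and \cite{KNP}.

\section{Remarks and open problems}

Step (b) is the point at which both hypotheses on $H$ are decisive.
Commutativity lets one numbering of the blocks satisfy \eqref{star} for all
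three pairs of classes. This fails in Example \ref{dihedral}, where three axes
pass through each point $[v_i]$.

Finiteness enters through Lemma \ref{centroid}, and it cannot be dropped. Take
$u,v,e_1,e_2\in\CC^3$ with algebraically independent coordinates. For
$x\in\ZZ^2$ write $\phi(x)=x_1e_1+x_2e_2$, and put
$$a_x=[u+\phi(x)],\qquad b_y=[v+\phi(y)],\qquad c_z=[-u-v+\phi(z)].$$
These points are collinear exactly when $x+y+z=0$, so they form an infinite net
realizing $\ZZ^2$. The points $a_x$ are the integer points of an affine chart,
and hence lie on no algebraic curve.

The bound 10 is used only to identify two irreducible cubics through one block.
By \cite{KNP} the theorem remains true for smaller groups, but the proof for
$\ZZ_3^2$ in \cite{NP} relies on a computer.

\medskip
{\bf Problem}. Find a short synthetic proof of algebraization that covers all
finite Abelian groups.

\end{document}
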